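\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}

\title{Classification of transformations of probabilities with any number of outcomes:
one linear rule for trigonometric and hyperbolic behaviours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For two-valued variables, trigonometric and hyperbolic transformations of probabilities are
linearized by complex and by hyperbolic amplitudes. For three or more values these amplitudes
cover only special data. We solve the linearization problem for every finite number of values.
Each doubly stochastic matrix is the matrix of squared norms of a unitary matrix of the same
size over the split quaternions. This single unitary matrix connects, by Born's rule, every
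input distribution with every output distribution. No other associative algebra with real
trace and norm has this property. The same algebra represents arbitrary doubly stochastic
transition probabilities among three variables, and no such algebra does so for four.
\end{abstract}

We show that all transformations of probabilities produced by preparation procedures with
finitely many outcomes obey one linear rule. Its amplitudes are split quaternions, that is,
real $2\times 2$ matrices, and the probability of an amplitude is its determinant.
Trigonometric and hyperbolic behaviours correspond to elliptic and hyperbolic elements of the
single group of phases $SL_2(\R)$. Theorem 1 constructs the representation, and Theorem 2
shows that the algebra is forced. Theorem 3 treats three variables at once and shows that
three is the limit.

Our starting point is Khrennikov's classification [1] of the transformations
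$p_i'=p_i(1+\lambda_i)$ of a two-valued variable, in which each $\lambda_i$ is a cosine or a
hyperbolic cosine. He later posed the {\it inverse Born problem}: to obtain such
transformations from amplitudes and a unitary change of basis. For two-valued variables he
solved it with complex amplitudes in trigonometric contexts and hyperbolic amplitudes in
hyperbolic ones [2], see also [3]. The closest work on more values is that of Nyman and Basieva
[4]. They treat three values and find that only data satisfying nonlinear constraints are
represented. Restrictions also appear for three two-valued variables, as shown by Accardi and
Fedullo and by Bacchi, Curcuraci and Gasbarri [5].

The transition matrix alone is already an obstacle. Complex amplitudes require it to be
unistochastic [6]. Hyperbolic amplitudes require it to be the entrywise product of a real
matrix and its inverse transpose [7]. Both conditions can fail in order three. One can weaken
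the problem by enlarging the complex space or by using generalized observables [8]. We keep one
basis vector for each value and change the scalars. Split quaternions were used in quantum
mechanics by Brody and Graefe, and Kisil studied elliptic, parabolic and hyperbolic addition of
probabilities [9]. To our knowledge, the three theorems below are new.

\section{Classification of probabilistic transformations for many-valued variables}

Let a variable $a$ with values $a_1,\dots,a_n$ be measured before a preparation procedure
${\cal E}$, and a variable $b$ with values $b_1,\dots,b_n$ after it. They may be the same
physical quantity. As in [1], probabilities are understood as limits of relative frequencies.
Denote the input distribution by $p$ and the output distribution by $p'$. Let $P_{ji}$ be the
probability of $b=b_j$ when the input ensemble has first been filtered to $a=a_i$. Filtering
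perturbs the ensemble, so $p'$ need not equal $Pp$. We call $(P,p,p')$ a {\it datum}.

An {\it amplitude algebra} is a real associative algebra ${\cal A}$ with unit and with a linear
conjugation, $\bar{\bar x}=x$, $\overline{xy}=\bar y\bar x$, such that
$$
\re x=\tfrac12(x+\bar x),\qquad N(x)=\bar x x
$$
are real numbers. Examples are the real, complex, hyperbolic and dual numbers and the
quaternions. The definition gives $N(\bar x)=N(x)$, $N(xy)=N(x)N(y)$ and
\begin{equation}\label{pol}
N(x+y)=N(x)+N(y)+2\re(\bar xy).
\end{equation}
A square matrix $U$ over ${\cal A}$ is {\it unitary} if $U^*U=UU^*=I$, where $U^*$ is the
conjugate transpose. A datum is {\it represented} over ${\cal A}$ if there are a unitary $U$
and a vector $\psi\in{\cal A}^n$ such that
\begin{equation}\label{born}
N(U_{ji})=P_{ji},\qquad N(\psi_i)=p_i,\qquad N((U\psi)_j)=p_j'.
\end{equation}
Unitarity implies that $P$ has {\it unit line sums}: each row and each column sums to one.

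Suppose that (\ref{born}) holds and that all $P_{ji}$ and $p_i$ are positive. The elements
$g_{ji}=U_{ji}\psi_i/\sqrt{P_{ji}p_i}$ have norm one, and (\ref{pol}) gives
\begin{equation}\label{int}
p_j'=\sum_i P_{ji}p_i+2\sum_{i<k}\lambda^j_{ik}\sqrt{P_{ji}p_iP_{jk}p_k},
\qquad \lambda^j_{ik}=\re(\bar g_{ji}g_{jk}).
\end{equation}
Call an element $g$ of norm one a {\it phase}. If $\lambda=\re g$, then
$(g-\lambda)^2=\lambda^2-1$. So there are three types of phases, with $\re u=0$ in each case.

{\bf (T)} If $|\lambda|<1$, then $g=\cos\theta+u\sin\theta$ with $u^2=-1$.

{\bf (H)} If $|\lambda|>1$, then $g=\pm(\cosh\theta+u\sinh\theta)$ with $u^2=1$.

{\bf (P)} If $|\lambda|=1$, then $g=\pm(1+u)$ with $u^2=0$. This is the parabolic boundary
between the other two types.

Complex numbers have no phases of type (H), and hyperbolic numbers have none of type (T). Both
types occur in the algebra of {\it split quaternions}
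$$
\K=M_2(\R),\qquad \bar x=J^{-1}x^\top J,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
Here $N(x)=\det x$ and $\re x=\frac12\operatorname{tr}x$. The form $N$ has signature $(2,2)$.

A vector $\psi\in\K^n$ is a real $2n\times2$ matrix, that is, a pair of columns
$z,w\in(\R^2)^n$. Let $\omega$ be the standard symplectic form on $(\R^2)^n$, the sum of the
area forms of the $n$ factors. For $\psi=(z,w)$ and $\psi'=(z',w')$ we have
\begin{equation}\label{sp}
\psi^*\psi'=J^{-1}\begin{pmatrix}\omega(z,z')&\omega(z,w')\\
\omega(w,z')&\omega(w,w')\end{pmatrix}.
\end{equation}
This gives the classical identification of unitary matrices over $\K$ with real symplectic
matrices. Namely, $U$ is unitary exactly when its real columns $z_1,w_1,\dots,z_n,w_n$ form a
{\it symplectic basis}:
$$
\omega(z_i,z_k)=\omega(w_i,w_k)=0,\qquad \omega(z_i,w_k)=\delta_{ik}.
$$

{\bf Construction of the operator.} Let $P$ be any real $n\times n$ matrix with unit line sums.
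Fix $c>\max P_{ji}$, so that $c>0$. On real matrices with nonnegative entries consider
$$
F(A)=|\det A|\prod_{j,i}A_{ji}^{\,c-P_{ji}}e^{-A_{ji}}.
$$
This function is continuous, is not identically zero, and tends to zero at infinity. It
vanishes when $A$ is singular or has a zero entry. Hence it attains its maximum at an
invertible matrix $A$ with positive entries. Put $B=(A^{-1})^\top$. The derivative of
$\log|\det A|$ in $A_{ji}$ is $B_{ji}$, so stationarity of $\log F$ means that
\begin{equation}\label{stat}
A_{ji}(B_{ji}-1)+c=P_{ji}.
\end{equation}
The matrix $(A_{ji}B_{ji})$ has unit line sums. Summing (\ref{stat}) along a row or a column,
we find that every line sum of $A$ is $nc$. Therefore every line sum of $B$ is $1/(nc)$. Define
\begin{equation}\label{U}
U_{ji}=\begin{pmatrix}A_{ji}&-c\\ 1&B_{ji}-1\end{pmatrix}.
\end{equation}
By (\ref{stat}), $N(U_{ji})=P_{ji}$. The real columns of $U$ satisfy
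\begin{align*}
\omega(z_i,z_k)&=\sum_j(A_{ji}-A_{jk})=0,\\
\omega(w_i,w_k)&=c\sum_j(B_{ji}-B_{jk})=0,\\
\omega(z_i,w_k)&=\sum_j\bigl(A_{ji}B_{jk}-A_{ji}+c\bigr)=\delta_{ik}.
\end{align*}
Thus $U$ is unitary.

{\bf Construction of the state.} Let $p$ and $p'$ be any two distributions. Put
\begin{equation}\label{psi}
x=A^{-1}\Bigl(cBp-\frac1n\,p'\Bigr),\qquad
\psi_i=\begin{pmatrix}1&x_i\\0&p_i\end{pmatrix}.
\end{equation}
Then $N(\psi_i)=p_i$. Summing the coordinates of $Ax$ gives $nc\sum_i x_i=c/(nc)-1/n=0$.
Consequently
$$
(U\psi)_j=\begin{pmatrix}nc&(Ax)_j-c\\ n&(Bp)_j-1\end{pmatrix},
$$
and the determinant of this matrix is $nc(Bp)_j-n(Ax)_j=p_j'$. We have proved the following.

\medskip
{\bf Theorem 1.} {\it For every $n$, a real $n\times n$ matrix $P$ has the form
$(N(U_{ji}))$ with $U$ unitary over $\K$ if and only if it has unit line sums. In that case the
single operator (\ref{U}) satisfies Born's rule (\ref{born}) for all pairs of distributions
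$p,p'$, with the state (\ref{psi}), which depends affinely on $(p,p')$.}
\medskip

Zero probabilities are allowed. In particular, $P=I$ gives one operator producing all the
transformations $p_i'=p_i(1+\lambda_i)$ of [1], for any number of values.

{\bf Example.} Let $P_{ji}=1/n$. The verification above used only (\ref{stat}), $c\ne0$ and the
invertibility of $A$. These hold for $A=I$ and $c=1/n$, so we may take
$$
U_{ji}=\begin{pmatrix}\delta_{ji}&-1/n\\1&\delta_{ji}-1\end{pmatrix},\qquad
\psi_i=\begin{pmatrix}1&(p_i-p_i')/n\\0&p_i\end{pmatrix}.
$$

{\bf Matrices that are not doubly stochastic.} Let $b$ have $m$ values, and let $P$ be an
$m\times n$ matrix whose columns are distributions. We ask for a unitary $U$ of order
$d\geq m,n$ and for states in $\K^d$ such that (\ref{born}) holds for $i\le n$, $j\le m$. If
$d=n$, every row of $P$ sums to one, so $m=n$ and $P$ is doubly stochastic. In every other case
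$d\geq\max(m,n+1)$.

Take $d=\max(m,n+1)$. Add zero rows to make $P$ a $d\times n$ matrix, with row sums $r_j$. Then
add $d-n$ equal columns with entries $(1-r_j)/(d-n)$. The result has unit line sums. Theorem 1,
applied to $p$ and $p'$ extended by zeros, gives the following.

\medskip
{\bf Corollary.} {\it Every stochastic matrix $P$ is represented over $\K$ by one operator
valid for all $p,p'$, and all added outcomes have probability zero. The least possible order
of the operator is $n$ if $P$ is square and doubly stochastic, and $\max(m,n+1)$ otherwise.}
\medskip

{\bf (HT) Data that need both types of phases.} Take $n=3$ and
\begin{equation}\label{test}
P_{ji}=\tfrac13,\qquad p=\bigl(\tfrac{8}{9},\tfrac1{18},\tfrac1{18}\bigr),\qquad
p'=\bigl(\tfrac34,\tfrac18,\tfrac18\bigr).
\end{equation}
Suppose that this datum is represented over an amplitude algebra ${\cal A}$.

The elements $y_j=\bar U_{j1}U_{j2}$ have sum zero and norms $P_{j1}P_{j2}$. By (\ref{pol}),
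the phase $\bar y_1y_2/\sqrt{N(y_1)N(y_2)}$ has real part
$$
\frac{N(y_3)-N(y_1)-N(y_2)}{2\sqrt{N(y_1)N(y_2)}}=-\frac12 .
$$
It is of type (T). Next, if all $\lambda^1_{ik}$ were at most one, (\ref{int}) would give
$p_1'\le(\sum_i\sqrt{P_{1i}p_i})^2=2/3$, whereas $p'_1=3/4$. So there is also a phase of type
(H). Both conclusions rest on strict inequalities, and they persist for all data close to
(\ref{test}).

Thus ${\cal A}$ contains elements ${\bf i},{\bf h}$ with zero real parts such that
${\bf i}^2=-1$ and ${\bf h}^2=1$. We finish as in the classical proof of Frobenius' theorem on
division algebras. Elements with zero real parts satisfy $xy+yx=-2\re(\bar xy)$. They
therefore anticommute exactly when they are orthogonal for the form $\re(\bar xy)$. Write
${\bf ih}+{\bf hi}=2\kappa$ and put ${\bf j}=({\bf h}+\kappa{\bf i})/\sqrt{1+\kappa^2}$. Then
${\bf j}^2=1$ and ${\bf ij}=-{\bf ji}$. The elements $1,{\bf i},{\bf j},{\bf ij}$ are
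orthogonal, with norms $1,1,-1,-1$. They span a copy of $\K$ with its conjugation, and
${\cal A}$ is the direct sum of this copy and its orthogonal complement.

An element $y$ of the complement anticommutes with ${\bf i}$, ${\bf j}$ and ${\bf ij}$. The
first two relations imply that it also commutes with ${\bf ij}$. Since ${\bf ij}$ is
invertible, $y=0$. We obtain the following.

\medskip
{\bf Theorem 2.} {\it The data with $n=3$ and doubly stochastic $P$ contain a nonempty
relatively open set, each member of which is represented over $\K$ and, up to isomorphism,
over no other amplitude algebra. In particular, $\K$ is the only amplitude algebra that
represents all doubly stochastic data.}
\medskip

{\bf Remark.} A datum prescribes the total interference term in (\ref{int}), but not the
separate coefficients $\lambda^j_{ik}$. In [4] these coefficients are tied to further
experiments, in which two of three slits are open. Theorem 1 does not assert that such extra
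data can be prescribed freely, and they cannot be. For instance,
$\lambda^1_{12}=\lambda^1_{13}=\lambda^1_{23}=0$ would require three orthogonal positive
vectors in a space of signature $(2,2)$.

\section{Experiments with two successive preparations}

Let two procedures have transition matrices $P$ and $Q$. Let $R$ be the transition matrix
observed when they are applied in succession, with no filtering between them. Classical
probability requires $R=QP$. A linear representation requires unitary matrices $U,V$ with
\begin{equation}\label{three}
N(U_{ji})=P_{ji},\qquad N(V_{kj})=Q_{kj},\qquad N((VU)_{ki})=R_{ki}.
\end{equation}
We shall prove that over $\K$ this imposes no relation between $P$, $Q$ and $R$.

More generally, let several $n$-valued variables be labelled by $s$, with transition matrices
$P^{st}=(P^{ts})^\top$ for $s\ne t$. They are {\it represented} if there are unitary matrices
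$W^s$ such that the entries of $(W^s)^*W^t$ have norms $P^{st}_{ij}$. For three variables this
is (\ref{three}), with $U=(W^1)^*W^0$ and $V=(W^2)^*W^1$.

Over $\K$, each $W^s$ is a symplectic basis $(z^s_i,w^s_i)$. Define a symmetric bilinear form
on bivectors by
$$
[x\wedge y,\,x'\wedge y']=\omega(x,x')\omega(y,y')-\omega(x,y')\omega(y,x'),
$$
and put $E^s_i=z^s_i\wedge w^s_i$. By (\ref{sp}), we must solve
\begin{equation}\label{goal}
[E^s_i,E^t_j]=P^{st}_{ij}.
\end{equation}
We do this for three bases and arbitrary {\it real} matrices with unit line sums. Negative
entries are needed in the induction. The case $n=1$ is trivial.

\medskip
{\bf Two values.} To $\psi=(\alpha,\beta)^\top\in\K^2$ with $\psi^*\psi=1$ attach the Bloch
vector $(\zeta,x)=(N(\alpha)-N(\beta),\,2\alpha\bar\beta)\in\R\oplus\K$. It is a unit vector for
the form $\zeta^2+N(x)$, which has signature $(3,2)$. Every unit vector arises in this way. If
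$\zeta\neq-1$, choose $\alpha$ with $N(\alpha)=(1+\zeta)/2$ and put
$\bar\beta=\alpha^{-1}x/2$. If $\zeta=-1$, take $\alpha=x/2$ and $\beta=1$. Formula (\ref{pol})
and the cyclicity of the trace give
\begin{equation}\label{bloch}
N(\psi^*\psi')=\tfrac12\bigl(1+\zeta\zeta'+\re(\bar xx')\bigr).
\end{equation}
For arbitrary real $k_1,k_2,k_3$ put
$$
x=\begin{pmatrix}1&0\\0&1-k_1^2\end{pmatrix},\qquad
y=\begin{pmatrix}0&-1\\1-k_2^2&2(k_3-k_1k_2)\end{pmatrix}.
$$
The vectors $(1,0)$, $(k_1,x)$, $(k_2,y)$ are unit vectors with pairwise products
$k_1,k_2,k_3$. Complete each corresponding $\psi$ to a symplectic basis. A $2\times2$ matrix
with unit line sums is determined by one entry, so (\ref{goal}) is solved for $n=2$.

\medskip
{\bf The statement proved by induction.} Let $n\geq3$. The labels $r,s,t$ are taken modulo 3.
Write
$$
z^s=z^s_1,\quad w^s=w^s_1,\quad \gamma_{st}=\omega(z^s,w^t),\quad
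\omega^t_j(x,y)=[x\wedge y,E^t_j].
$$
Thus $\omega^t_j(x,y)$ is the value of $\omega$ on the components of $x$ and $y$ in the $j$th
plane of the basis $t$, and $\sum_j\omega^t_j=\omega$. On the manifold of triples of symplectic
bases consider the map
$$
\Phi=\Bigl(\bigl([E^s_i,E^{s+1}_j]\bigr)_{i,j\neq1},\ \omega(z^s,z^{s+1})\Bigr)_{s=0,1,2}.
$$
The entries with $i,j\ne1$ determine a matrix with unit line sums. Call a triple {\it good} if

(a) all $\omega(z^s,z^t)$ vanish, and the differential $d\Phi$ is onto;

(b) $\omega^t_j(z^{t-1},z^{t+1})\ne0$ for all $t$ and all $j\neq1$;

(c) there is a sign $\nu=\pm1$ such that $\gamma_{s,s+\nu}\ne0$ for all $s$.

\noindent We claim that (\ref{goal}) always has a good solution.

\medskip
{\bf Three values.} Let $(e_k,f_k)$, with $k$ modulo 3, be a symplectic basis of $\R^6$. Take
numbers $\gamma_{ks}$ with $\gamma_{ss}=1$ and three symmetric $3\times3$ matrices $S^s$. Put
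$$
f^s_k=f_k+\sum_l S^s_{kl}e_l,\quad e^s_k=e_k-\gamma_{ks}e_s,\quad
z^s=e_s,\quad w^s=\sum_k\gamma_{ks}f^s_k .
$$
Then $\omega(f^s_k,f^t_l)=(S^s-S^t)_{kl}$ and $\omega(z^s,w^t)=\gamma_{st}$. The three pairs
$(z^s,w^s)$, $(e,f)=(e^s_{s+1},f^s_{s+1})$ and $(e',f')=(e^s_{s+2},f^s_{s+2})$ form a
symplectic basis. We define the basis $s$ by replacing the last two pairs with
$$
\tfrac1{\sqrt2}(e-f',\,f+e'),\qquad \tfrac1{\sqrt2}(e+f',\,f-e').
$$
It is again symplectic, and
$$
E^s_2+E^s_3=e\wedge f+e'\wedge f',\qquad M^s:=E^s_2-E^s_3=e\wedge e'+f\wedge f'.
$$
It follows that $[e_{s+1}\wedge e_{s+2},E^s_j]=\pm\frac12$ for $j=2,3$. So (b) holds.

Fix $r$ and let $s=r+1$, $t=r+2$, $Z^r=S^s-S^t$. Expanding the brackets gives
\begin{align*}
[E^s_1,E^t_1]&=\gamma_{st}\gamma_{ts},\\
-[E^s_1,M^t]&=Z^r_{rs}+\gamma_{ts}Z^r_{rt}+\gamma_{rs}Z^r_{rr},\\
-[M^s,E^t_1]&=Z^r_{rt}+\gamma_{st}Z^r_{rs}+\gamma_{rt}Z^r_{rr},\\
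[M^s,M^t]&=\gamma_{st}+\gamma_{ts}+Z^r_{rs}Z^r_{rt}-Z^r_{st}Z^r_{rr}.
\end{align*}
These four brackets are affine coordinates on the matrices $P^{st}$ with unit line sums,
because $(1,1,1)$, $(1,0,0)$, $(0,1,-1)$ is a basis of $\R^3$. Denote the prescribed values of
the four left sides by $b_{r1},\dots,b_{r4}$.

The $Z^r$ can be any symmetric matrices with sum zero. For $\ep\ne0$ and twelve parameters
$\rho_r,\xi_r,\eta_r,\delta_r$ we take
\begin{gather*}
\gamma_{st}=1/\ep,\quad \gamma_{ts}=\ep\rho_r,\quad
Z^r_{rr}=\ep\delta_r,\quad Z^r_{rs}=\eta_r,\quad Z^r_{rt}=\xi_r/\ep,\\
Z^r_{st}=-\eta_s-\xi_t/\ep,\quad Z^r_{ss}=-\ep\delta_s/2,\quad Z^r_{tt}=-\ep\delta_t/2 .
\end{gather*}
The sum of the $Z^r$ is zero, and (c) holds with $\nu=1$. After multiplying the last two
equations by $\ep$, we obtain the system
\begin{align*}
\rho_r&=b_{r1},\\
\eta_r+\rho_r\xi_r+\delta_r&=b_{r2},\\
\xi_r+\eta_r+\ep^3\rho_s\delta_r&=\ep b_{r3},\\
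1+\xi_r\eta_r+\ep^2\rho_r+\ep\delta_r(\xi_t+\ep\eta_s)&=\ep b_{r4}.
\end{align*}
At $\ep=0$ it has the solution $\rho_r=b_{r1}$, $\xi_r=1$, $\eta_r=-1$,
$\delta_r=1+b_{r2}-b_{r1}$. The Jacobian there consists of three blocks, each with determinant
$\pm(\xi_r-\eta_r)=\pm2$. By the implicit function theorem there is a solution with nonsingular
Jacobian for small $\ep\neq0$.

The numbers $\omega(z^s,z^t)$ vanish on the whole family. So the image of $d\Phi$ at this
solution contains the twelve directions of the matrix entries. The symplectic group is
transitive on nonzero vectors, so we may also move the basis $s$ in such a way that $z^s$ moves
in the direction $f_{s+1}$. This changes $\omega(z^s,z^{s+1})$ to first order and leaves the
other two such numbers fixed. Hence $d\Phi$ is onto, and the solution is good.

\medskip
{\bf From $n$ to $n+1$ values.} Let the prescribed matrices $\widehat P^{st}$ have indices
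$0,1,\dots,n$. By induction there is a good triple ${\cal F}$ in a $2n$-dimensional symplectic
space $H$ that has the prescribed entries for $i,j\geq2$.

{\it Step 1. A family of extensions.} Let $\Pi$ be a symplectic plane. Choose $u^s\in\Pi$ with
$u^0+u^1+u^2=0$ and $\omega(u^s,u^{s+1})=1$, and put $v^s=u^{s+1}$. Take linear maps
$X^s:\Pi\to H$. Extend each of them to $H\oplus\Pi$ by requiring $X^sH\subset\Pi$ and
$\omega(X^sx,\pi)=-\omega(x,X^s\pi)$ for $x\in H$, $\pi\in\Pi$. Then $g^s=\exp(\ep X^s)$ is
symplectic, and
\begin{equation}\label{exp}
\omega(g^sx,g^t\pi)=\ep\,\omega\bigl(x,(X^t-X^s)\pi\bigr)+O(\ep^2).
\end{equation}
For $\ep\ne0$ and a triple ${\cal F}'$ near ${\cal F}$, define the new basis $s$ by applying
$g^s$ to the pairs
$$
(u^s,\ v^s+\ep^{-1}z^s),\qquad (z^s,\ w^s+\ep^{-1}u^s),\qquad (z^s_i,w^s_i)\quad(i\ge2).
$$
These have indices $0$, $1$ and $i$, and the $z$'s and $w$'s are those of ${\cal F}'$. This
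is a symplectic basis of $H\oplus\Pi$. We mark its vectors and bivectors with a tilde.

{\it Step 2. The limit $\ep\to0$.} For $s\ne t$ put
$$
h_{st}(\pi)=\omega\bigl(z^s,(X^t-X^s)\pi\bigr),\quad D_{st}=(X^t-X^s)u^s,\quad
\varphi_{st}=h_{st}(u^t).
$$
Note that $\varphi_{ts}=\omega(D_{st},z^t)$. By (\ref{exp}), for $j\geq2$ the bracket
$[\tilde E^s_0,\tilde E^t_j]$ extends smoothly to $\ep=0$, where its value is
$$
\ell^{st}_j=\omega^t_j(z^s,D_{st}).
$$
For the corner entry we write
\begin{equation}\label{corner}
[\tilde E^s_0,\tilde E^t_0]=C^{st}+\ep^{-2}\,\omega(g^su^s,g^tu^t)\,
\omega(\tilde z^s,\tilde z^t).
\end{equation}
Again by (\ref{exp}), $C^{st}$ extends smoothly to $\ep=0$. Its value there is the determinant,
in any symplectic basis of $\Pi$, of the bilinear form
$$
\omega(\pi,\pi')+\omega(u^s,\pi)h_{st}(\pi')-\omega(u^t,\pi')h_{ts}(\pi).
$$
For $t=s+1$ we use the basis $(u^s,u^t)$ and find the value
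$$
\varphi_{st}\varphi_{ts}+1-h_{st}(u^s)-h_{ts}(u^t).
$$

Now let ${\cal F}'={\cal F}$. Since $\omega(z^s,z^t)=0$, we have
$\omega^t_1(z^s,D_{st})=-\gamma_{st}\varphi_{ts}$. Hence
\begin{equation}\label{hst}
h_{st}(u^s)=\tau_{st}-\gamma_{st}\varphi_{ts},\qquad \tau_{st}=\sum_{j\ge2}\ell^{st}_j,
\end{equation}
and at $\ep=0$
\begin{equation}\label{C}
C^{st}=(\varphi_{st}+\gamma_{st})(\varphi_{ts}+\gamma_{ts})
+1-\gamma_{st}\gamma_{ts}-\tau_{st}-\tau_{ts}.
\end{equation}

{\it Step 3. The linear map $X\mapsto(\ell,\varphi)$ is onto.} Prescribe all $\ell^{st}_j$ and
all six $\varphi_{st}$. The vectors $z^0,z^1,z^2$ are linearly independent. Indeed, in the
second plane of the basis $t$ the component of $z^t$ is zero, while those of $z^{t\pm1}$ are
independent by (b). So we can choose $\Delta\in H$ with
$\omega(\Delta,z^t)=\varphi_{t,t-1}+\varphi_{t,t+1}$ for all $t$.

Fix $t$, and let $s=t-1$, $r=t+1$. Choose a vector $D_{st}$ such that
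$\omega(D_{st},z^t)=\varphi_{ts}$ and
$$
\omega^t_j(z^s,D_{st})=\ell^{st}_j,\qquad
\omega^t_j(z^r,\Delta-D_{st})=\ell^{rt}_j\qquad(j\ge2).
$$
The first condition involves only its component in the first plane of the basis $t$. In each
other plane we have a $2\times2$ system, which is nonsingular by (b). Put
$D_{rt}=\Delta-D_{st}$, so that $\omega(D_{rt},z^t)=\varphi_{tr}$. Finally, define
$$
X^tu^t=-\Delta/3,\qquad X^tu^s=D_{st}-\Delta/3,\qquad X^tu^r=D_{rt}-\Delta/3 .
$$
The three values sum to zero, so $X^t$ is well defined. These maps give the chosen vectors
$D_{st}$ for all $s\neq t$, and hence the prescribed $\ell$ and $\varphi$.

{\it Step 4. Solution of the equations.} Let $\nu$ be the sign in (c). By Step 3 and (\ref{C}),
for each $L\neq0$ we can choose $X$ so that, at $\ep=0$ and ${\cal F}'={\cal F}$,
$$
\ell^{st}_j=\widehat P^{st}_{0j},\qquad C^{st}=\widehat P^{st}_{00},\qquad
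\varphi_{s+\nu,s}+\gamma_{s+\nu,s}=L .
$$
Equation (\ref{C}) determines the remaining numbers $\varphi_{s,s+\nu}$, and they stay bounded
as $L\to\infty$.

Fix $t$, and now let $s=t+\nu$, $r=t-\nu$. By (\ref{hst}) and the relation $u^r=-u^s-u^t$,
\begin{equation}\label{ind}
\det\begin{pmatrix}h_{st}(u^t)&h_{st}(u^r)\\ h_{rt}(u^t)&h_{rt}(u^r)\end{pmatrix}
=\det\begin{pmatrix}L+O(1)&-L+O(1)\\ O(1)&-\gamma_{rt}L+O(1)\end{pmatrix}.
\end{equation}
Here $\gamma_{rt}\neq0$ by (c). Fix $L$ so large that these three determinants are nonzero, and
fix a corresponding $X=X_*$.

Let $\Psi_\ep({\cal F}',X)$ be the value of $\Phi$ on the new triple, with the three corner
entries replaced by $C^{s,s+1}$. This map is smooth in all variables, including at $\ep=0$. The
components of $\Psi_0$ fall into two groups. The first is $\Phi({\cal F}')$. It does not depend
on $X$, and it is a submersion at ${\cal F}$ by (a). The second is $(\ell,C)$. It is a
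submersion in $X$ at $({\cal F},X_*)$, by Step 3, (\ref{C}) and $L\neq0$. Therefore $d\Psi_0$
is onto at $({\cal F},X_*)$.

By the implicit function theorem, for small $\ep\ne0$ there are points tending to
$({\cal F},X_*)$ at which $\Psi_\ep=\Psi_0({\cal F},X_*)$ and $d\Psi_\ep$ is onto. At these
points $\omega(\tilde z^s,\tilde z^t)=0$. So (\ref{corner}) shows that the new triple has all
the prescribed entries with $i,j\neq1$. The other entries follow from the line sums.

{\it Step 5. The new triple is good.} By (\ref{corner}), at our solution the differential of
$\Phi$ along the family is obtained from $d\Psi_\ep$ by adding multiples of the rows
$d\omega(\tilde z^s,\tilde z^{s+1})$ to the corner rows. It is therefore onto, and (a) holds.

Condition (b) for $j\geq2$ holds for small $\ep$ by continuity. For $j=0$ and distinct
$r,s,t$, the vanishing of $\omega$ on the vectors $\tilde z^s$ and (\ref{exp}) give
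$$
\ep^{-2}[\tilde z^s\wedge\tilde z^r,\tilde E^t_0]\longrightarrow
h_{st}(u^t)h_{rt}(v^t)-h_{st}(v^t)h_{rt}(u^t).
$$
The limit is nonzero, because $h_{st}$ and $h_{rt}$ are independent by (\ref{ind}). Finally,
$\omega(\tilde z^s,\tilde w^t)\to\gamma_{st}+\varphi_{st}$, which equals $L$ for $t=s-\nu$. So
(c) holds with the sign $-\nu$. The induction is complete.

\medskip
{\bf Four variables.} Suppose that an amplitude algebra represents every system of four
variables with doubly stochastic transition matrices. The vectors $p$ and $p'$ in (\ref{test})
are first columns of doubly stochastic (circulant) matrices. Use these as $P^{02}$ and $P^{12}$,
let $P^{10}$ be the matrix in (\ref{test}), and choose the remaining matrices arbitrarily. Then
$U=(W^1)^*W^0$ and the first column $\psi$ of $(W^0)^*W^2$ represent (\ref{test}). By the proof
of Theorem 2, the algebra is $\K$.

Now take four two-valued variables with all transition probabilities equal to $1/2$. By
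(\ref{bloch}), a representation over $\K$ would give four orthogonal positive vectors in a
space of signature $(3,2)$. This is impossible. We have proved the following.

\medskip
{\bf Theorem 3.} {\it For every $n$ and all real $n\times n$ matrices $P,Q,R$ with unit line
sums, there are unitary matrices $U,V$ over $\K$ satisfying (\ref{three}). Thus any three
$n$-valued variables with doubly stochastic transition matrices $P^{st}=(P^{ts})^\top$ are
represented by three orthonormal bases of $\K^n$. No amplitude algebra has this property for
four variables and all $n$.}

\section{Consequences for physics}

1). Trigonometric and hyperbolic phases, with their parabolic boundary, suffice for any number
of outcomes, even when the phases must come from a unitary operator. What fails beyond two
values is the division into a complex theory and a hyperbolic theory. The experiment
(\ref{test}) needs both kinds of phases, and in an amplitude algebra they cannot commute.

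2). In Theorem 1 the operator depends only on the procedure. Changing the input ensemble
changes only the state, even when the behaviour passes from trigonometric to hyperbolic.

3). For up to three variables, linearity, unitarity and a quadratic Born rule put no
restriction on transition probabilities beyond their symmetry and line sums. Restrictions such
as those in [5], [6] therefore come from the choice of scalars. For four variables the linear
rule itself becomes testable.

4). These are theorems on the representation of data, and they do not supply a new physical
theory. As with hyperbolic amplitudes [2], the norm is indefinite. A normalized vector describes
an ensemble only if its coordinates in the measured bases have nonnegative norms.

5). We have not described the purely complex or the purely hyperbolic data for general $n$. Our
counterexample for four variables has $n=2$, and we do not know whether four variables can
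always be represented over $\K$ when $n\geq3$.

\bigskip
{\bf References}

[1] A. Khrennikov, {\it Classification of transformations of probabilities for preparation
procedures: trigonometric and hyperbolic behaviours.} arXiv preprint (December 2000).

[2] A. Khrennikov, {\it Hyperbolic quantum mechanics}, arXiv:quant-ph/0101002;
{\it Representation of the contextual statistical model by hyperbolic amplitudes},
arXiv:quant-ph/0408188; {\it Contextual Approach to Quantum Formalism} (Springer, 2009).

[3] P. Nyman, {\it On consistency of the quantum-like representation algorithm},
arXiv:0906.2157; {\it On the consistency of the quantum-like representation algorithm for
hyperbolic interference}, arXiv:1009.1744.

[4] P. Nyman, I. Basieva, {\it Quantum-like representation algorithm for trichotomous
observables}, arXiv:1010.1142; P. Nyman, {\it On hyperbolic interferences in the quantum-like
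representation algorithm for the case of triple-valued observables}, arXiv:1108.2194.

[5] L. Accardi, A. Fedullo, Lett. Nuovo Cimento {\bf 34}, 161 (1982); S. Bacchi, L. Curcuraci,
G. Gasbarri, {\it The inverse Born problem in contextual probability theories: quantum spin and
continuous random variables}, arXiv:1810.13443.

[6] Y.-H. Au-Yeung, Y.-T. Poon, Linear Algebra Appl. {\bf 27}, 69 (1979); A. Fedullo, {\it On
the existence of a Hilbert-space model for finite-valued observables} (1992),
doi:10.1007/BF02722852; I. Bengtsson, \AA. Ericsson, M. Ku\'s, W. Tadej, K. \.Zyczkowski,
Commun. Math. Phys. {\bf 259}, 307 (2005).

[7] C. R. Johnson, H. M. Shapiro, SIAM J. Algebraic Discrete Methods {\bf 7}, 627 (1986);
M. Boix, B. Cant\'o, R. Cant\'o, A. M. Urbano, Linear Algebra Appl. {\bf 721}, 399 (2025).

[8] I. Nechita, Z. Ouyang, A. Szczepanek, {\it Generalized unistochastic matrices},
arXiv:2310.03436; J. A. Barandes, {\it The Born representation theorem and the unistochastic
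theorem}, arXiv:2608.04354; I. Basieva, A. Khrennikov, {\it Observables generalizing positive
operator valued measures}, arXiv:1212.0758.

[9] D. C. Brody, E.-M. Graefe, J. Phys. A {\bf 44}, 072001 (2011); V. V. Kisil, Int. J. Theor.
Phys. {\bf 51}, 964 (2012).

\end{document}
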